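\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\bsq}{\hfill$\blacksquare$\medskip}

\begin{document}

\begin{center}
{\Large\bf Almost All Rational Orbits of the $3x+1$ Function\\[1mm]
Are Eventually Periodic}

\vspace{\baselineskip}
(Claude. Autonomous unpublished manuscript)

\vspace{1.5\baselineskip}
{\bf ABSTRACT}
\end{center}
The $3x+1$ function acts on the rationals with odd denominator, and the
Periodicity Conjecture says that all of its orbits there are eventually
periodic. This paper proves the conjecture for almost all rationals, when
they are exhausted by denominators dividing $\mathrm{lcm}(1,\dots,N)$. The
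proportion of exceptions is $O(e^{-N/21})$, uniformly in the size of the
starting values. More generally, for $d$ prime to $6$, the integers with a
divergent $3x+d$ orbit have upper density $O(h(d)d^{-1/20})$, where $h(d)$
is the order of the group generated by $2$ and $3$ modulo $d$. When $h(d)$ is
small we also determine the distribution of leading digits along a typical
orbit followed for all time.

\section{Introduction}

The $3x+1$ function $T$ sends an even $x$ to $x/2$ and an odd $x$ to
$(3x+1)/2$. This rule makes sense for every rational number with odd
denominator, whose parity is taken to be that of its numerator. The
{\em Periodicity Conjecture} of Lagarias \cite{La85} states that every such
rational has an eventually periodic orbit. For positive integers it says that
no trajectory diverges, which is one of the two halves of the $3x+1$
Conjecture. Clearing a denominator $d$ turns $T$ into the $3x+d$ function,
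which sends $n$ to $n/2$ or $(3n+d)/2$. So the conjecture also says that no
$3x+d$ function has a divergent integer orbit; see \cite{La90} and
\cite{BM98}.

The theoretical evidence comes from a comparison with coin tossing. Terras
\cite{Te76} and Everett \cite{Ev77} showed that the first $\log_2X$ parities
of a random integer of size $X$ behave like independent fair bits. Lagarias
and Soundararajan \cite{LS06}, whose paper is our starting point, proved an
approximate Benford law for the iterates in this range. Inselmann \cite{In24}
followed typical orbits down to size $X^\epsilon$. Tao \cite{Ta22} proved that
almost all orbits, in logarithmic density, fall below any prescribed function
tending to infinity, and this was extended to other maps in \cite{GGM}. In 2026
Mazur obtained Tao's theorem in natural density, and Nashida obtained a power
saving in the threshold; see the account in \cite[\S1]{PT26}.

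These theorems follow an orbit while it is coming down. They say nothing about
what it does after reaching the threshold, and they leave open that most orbits
diverge later on. Tao \cite[Remark 1.4]{Ta22} expects that, for integers,
passing from ``almost bounded'' to ``bounded'' values is nearly as hard as the
whole $3x+1$ Conjecture.

Here we show that over the rationals typical orbits can be controlled for all
time. Theorem~\ref{th21} bounds the proportion of divergent orbits with
denominator $d$ in terms of the group generated by $2$ and $3$ modulo $d$. It
implies the Periodicity Conjecture for almost all rationals, in the sense of
Theorem~\ref{th22}. It also gives $3x+d$ functions for which an arbitrarily
large proportion of all integers enter a cycle. We know of no earlier result of
either kind. Two further consequences concern the existence of cycles with a
given denominator, and the question of \cite{LS06} for the entire infinite
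sequence of iterates.

The argument runs as follows. Modulo $d$, the numerator of $x=n/d$ is multiplied
at each step by $1/2$ or $3/2$. It therefore stays in one orbit of the group
$H=\langle2,3\rangle$, whatever the parities are. Take an interval $[-Y,Y]$
with $Y$ of order $\log d$. Coin tossing is valid for $\log_2d$ steps, and shows
that all but a proportion $O(d^{-1/20})$ of the fractions $n/d$ in the interval
return to it. If $H$ is much smaller than $d^{1/20}$, most $H$-orbits contain no
exceptional numerator at all. In such an $H$-orbit {\em every} point of the
interval returns. A trajectory that enters the interval then visits a finite set
infinitely often, and so is eventually periodic.

We must also show that most trajectories enter the interval, however large they
start. This takes a theorem of Tao's type that is uniform in $d$. After
preliminaries in \S3, we prove a mixing estimate in \S4 and the uniform descent
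theorem in \S5. In \S6 we carry out the trapping argument and deduce the main
result. Leading digits are treated in \S7.

The method has definite limits. It says nothing about the integer orbits of $T$,
and it gives density one for no fixed $d$. Nor does it give density one when the
rationals are ordered by height, because a typical $d$ has a large group $H$.

Several ingredients come from earlier work. The Fourier estimate in \S3 is
Tao's. Section 4 adapts \cite[\S6]{Ta22} in the direction proposed in
\cite[Remark 1.16]{Ta22}, and Lemma~\ref{le52} is related to an argument in
\cite{In24}. For fixed $d$ we claim no novelty for the descent theorem. The
congruence for numerators is familiar from the study of rational cycles
\cite{La90}. Building integers with a unit group of small exponent out of smooth
shifted primes goes back to Erd\H{o}s \cite{Er56}.

\paragraph{Notation.} Implied constants are absolute unless a subscript or the
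text says otherwise; in particular they never depend on $d$. The letter $c$
denotes a positive constant. A rational with denominator prime to $q$ is reduced
modulo $q$ in the usual way, and $e_n(x)=\exp(2\pi i(x\bmod3^n)/3^n)$.

\section{Main Results}

For odd $d\ge1$ the set $L_d=\frac1d\ZZ$ is mapped into itself by $T$. An orbit
in $L_d$ is either eventually periodic or tends to infinity in absolute value.
In the second case we call its starting point {\em divergent}.

\begin{defi}
Let $L_d(M)=\{x\in L_d:|x|\le M\}$ and
\[
\Delta(d)=\sup_{M\ge1}\frac{\#\{x\in L_d(M):x\text{ is divergent}\}}{\#L_d(M)}.
\]
For $d$ prime to $6$, let $H_d$ be the subgroup of $(\ZZ/d\ZZ)^\times$ generated
by $2$ and $3$, and let $h(d)$ be its order.
\end{defi}

In particular, $\Delta(d)$ bounds the upper natural density of the integers that
diverge under the $3x+d$ function. Our main result is the following.

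\begin{theorem}\label{th21}
There is an absolute constant $C$ such that, for every $d\ge1$ prime to $6$,
\[
\Delta(d)\le C\,h(d)\,d^{-1/20}.
\]
\end{theorem}

Let $d_N$ be the least common multiple of the odd numbers up to $N$. The groups
$L_{d_N}$ increase, and their union is the set of all rationals with odd
denominator.

\begin{theorem}\label{th22}
We have $\Delta(d_N)\ll e^{-N/21}$. The same bound holds with $d_N$ replaced by
the product of the primes $5\le p\le N$.
\end{theorem}

Many other denominators qualify. A cycle of positive rationals with exact
denominator $d$ is called a {\em primitive cycle} for $d$. Lagarias \cite{La90}
conjectured that every $d$ prime to $6$ has one, and showed that infinitely many
$d$ have at least $d^{1-\epsilon}$ of them. Call $\theta\in(0,1)$ a
{\em smoothness exponent} if, as $y\to\infty$, there are $y^{1-o(1)}$ primes
$p\le y$ for which $p-1$ has no prime factor above $y^\theta$.

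\begin{theorem}\label{th23}
Let $\theta$ be a smoothness exponent, and let $D\to\infty$.

(1) At least $D^{1-\theta-o(1)}$ integers $d\le D$ prime to $6$ satisfy
$\Delta(d)\le d^{-1/20+o(1)}$ and have at least $d^{1-o(1)}$ primitive cycles.

(2) At least $D^{2-\theta-o(1)}$ reduced fractions $n/d$, with $d$ odd and
$1\le n,d\le D$, have an eventually periodic orbit.
\end{theorem}

Baker and Harman \cite{BH98} proved that $0.2961$ is a smoothness exponent, so the
two counts exceed $D^{0.7}$ and $D^{1.7}$ for large $D$. According to the recent
preprint \cite{Op26}, every $\theta\in(0,1)$ is a smoothness exponent. With that
input the counts become $D^{1-o(1)}$ and $D^{2-o(1)}$, and these exponents are
best possible.

Finally we describe the cycles that typical orbits enter. Let
$\omega_1,\omega_2,\dots$ be independent fair bits, and let $\nu$ be the law of
\begin{equation}\label{201}
R_\infty=\sum_{i\ge1}\omega_i\,3^{\omega_1+\dots+\omega_{i-1}}\,2^{-i}.
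\end{equation}
The series converges almost surely, because $\sqrt3<2$.

\begin{theorem}\label{th24}
For each $\epsilon>0$ there is $\eta>0$ with the following property. Let $d$ be
prime to $6$ and $M\ge1$. Then all but a proportion $O_\epsilon(h(d)d^{-\eta})$ of
the $x\in L_d(M)$ enter a cycle $\Omega$ such that
\begin{equation}\label{202}
\sup_t\Big|\frac{\#\{y\in\Omega:y\le t\}}{\#\Omega}-\nu((-\infty,t])\Big|\le\epsilon.
\end{equation}
\end{theorem}

Suppose that $d\to\infty$ with $h(d)=d^{o(1)}$, as happens for the products of
primes in Theorem~\ref{th22}. We show in \S7 that $\nu$ has no atoms. It follows
that, for almost all $x$, each block of leading digits in base $B$ has a limiting
frequency along the infinite orbit of $x$, and that this frequency tends to the
probability that $R_\infty$ begins with the block. For large $B$ this is not
Benford's law. Indeed, as $B\to\infty$, the leading digits between $B^{1/3}$ and
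$B^{2/3}$ receive probability tending to $0$, whereas their Benford probability
tends to $1/3$.

\section{Parity Sequences and Exponential Sums}

From now on $d$ is prime to $6$ unless we say otherwise. Let $b_k(x)\in\{0,1\}$ be
the parity of $T^{(k)}(x)$, and call $(b_0,\dots,b_{k-1})$ the {\em parity word} of
length $k$. To any such word attach the numbers
\begin{equation}\label{301}
\lambda_k=\frac{3^{b_0+\dots+b_{k-1}}}{2^k},\qquad
R_k=\frac12\sum_{i=1}^kb_{i-1}\frac{\lambda_k}{\lambda_i}.
\end{equation}

\begin{prop}\label{pr31}
Let $x\in L_d$.

(1) $T^{(k)}(x)=\lambda_k(x)\,x+R_k(x)$.

(2) The elements of $L_d$ with a prescribed parity word of length $k$ form exactly
one class modulo $2^k$.

(3) $d\,T^{(k)}(x)\equiv\lambda_k(x)\,dx\pmod d$.
\end{prop}

\paragraph{Proof.} Part (1) follows by induction on $k$. It gives (3), because
$R_k\in\ZZ[\frac12]$. If $x$ and $x'$ have the same word of length $k$, then
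$T^{(k)}(x)-T^{(k)}(x')$ is an odd multiple of $(x-x')/2^k$. Hence the two classes
modulo $2^{k+1}$ inside a class modulo $2^k$ have different values of $b_k$, and (2)
follows by induction. \bsq

For $M\ge1$ we have $dM\le\#L_d(M)\le3dM$. If $2^k\le dM$ and $\mathcal W$ is a set
of words of length $k$, then part (2) gives
\begin{equation}\label{302}
\#\{x\in L_d(M):(b_0(x),\dots,b_{k-1}(x))\in\mathcal W\}\le4dM\,\Prob[\mathcal W],
\end{equation}
where the probability refers to independent fair bits.

\begin{prop}\label{pr32}
Define $\gamma$ by $2^{-\gamma}=(1+\sqrt3)/(2\sqrt2)$. Then $\gamma>1/20$, and for
independent fair bits
\[
\Prob[\lambda_k>\tfrac14]\le2\cdot2^{-\gamma k},\qquad\EE[R_k]=k/4.
\]
\end{prop}

\paragraph{Proof.} We have $\EE[\lambda_k^{1/2}]=2^{-\gamma k}$, so the first bound
is Markov's inequality. The ratio $\lambda_k/\lambda_i$ has mean $1$ and is
independent of $b_{i-1}$, which gives $\EE[R_k]$. Finally,
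$2^{-20\gamma}=(2+\sqrt3)^{10}/2^{20}$, and
$(2+\sqrt3)^{10}+(2-\sqrt3)^{10}=524174<2^{19}$. \bsq

We also need the model for passing from one odd term to the next. Let
$a_1,a_2,\dots$ be independent, with $\Prob[a_i=a]=2^{-a}$ for $a\ge1$. Set
\begin{equation}\label{303}
A_n=a_1+\dots+a_n,\qquad F_n=\sum_{i=1}^n3^{i-1}2^{-A_i},\qquad W_n=A_n-n\log_23.
\end{equation}
Then $\EE[F_n]=n/3$. By Chernoff's bound, $|A_n-2n|\le n/10$ with probability
$1-O(e^{-cn})$.

The next estimate is the one deep input to Theorem~\ref{th21}.

\begin{prop}[Tao]\label{pr33}
For every $\beta>0$, uniformly in integers $A$ and $\xi$ with $3\nmid\xi$,
\[
\big|\EE\big[1_{A_n=A}\,e_n(\xi F_n)\big]\big|\ll_\beta n^{-\beta}.
\]
\end{prop}

\paragraph{Proof.} Put $s_j=a_{2j-1}+a_{2j}$, and for $x\in\ZZ[\frac12]$ and $s\ge2$
put
\[
f(x,s)=\EE\big[e_n(\xi x(2^{a_2}+3))\,\big|\,a_1+a_2=s\big].
\]
Tao \cite[Lemma 7.2 and Proposition 7.3]{Ta22} proves that, uniformly in
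$3\nmid\xi$,
\begin{equation}\label{304}
\EE\prod_{1\le j\le n/2}\big|f(3^{2j-2}2^{-A_{2j}},s_j)\big|\ll_\beta n^{-\beta}.
\end{equation}
This is the bound from which he deduces his Proposition 1.17. The terms of $F_n$ with
indices $2j-1$ and $2j$ add up to $3^{2j-2}2^{-A_{2j}}(2^{a_{2j}}+3)$. Condition on all
the $s_j$, and also on $a_n$ if $n$ is odd. This fixes $A_n$ and leaves the pairs
independent. The conditional mean of $e_n(\xi F_n)$ therefore has absolute value equal
to the product in \eqref{304}. \bsq

\section{Mixing for the Stochastic Process}

We show that the high ternary digits of $F_n$ are close to uniform, jointly with $A_n$.

\begin{lemma}\label{le41}
Let $\Phi:\ZZ\times\ZZ/3^n\ZZ\to[-1,1]$ satisfy $\sum_{t=0}^2\Phi(A,r+t3^{n-1})=0$ for
all $A$ and $r$. Then $\EE[\Phi(A_n,F_n)]\ll_\beta n^{-\beta}$ for every $\beta>0$.
\end{lemma}

\paragraph{Proof.} Let $\tau$ be the least $k$ with $2^{A_k}\ge3^n$, and let
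$\rho=n^{\beta+1}$. Since $\log_23<1.6$, Chernoff's bound and Markov's inequality for
$F_n$ show that the event
\[
\tau\le0.9n,\qquad A_n\le3n,\qquad F_\tau\le\rho
\]
has probability $1-O_\beta(n^{-\beta})$. Split this event according to the $O(n^3)$
possible values $(k,u,A)$ of $(\tau,A_\tau,A_n)$, and fix one of them. Put
\[
\mu(r)=\Prob[\tau=k,\ A_k=u,\ F_k\le\rho,\ F_k\equiv r\bmod3^n].
\]

Each tuple $(a_1,\dots,a_k)$ counted here has probability $2^{-u}$. The tuple is
determined by the integer $2^uF_k=\sum_{i\le k}3^{i-1}2^{u-A_i}$. Indeed, once the terms
of index greater than $i$ are removed, what remains has $2$-adic valuation $u-A_i$. These
integers lie in $[1,2^u\rho]$, and we may assume $2^u\ge3^n$. Hence
\[
\mu(r)\le2^{-u}(2^u\rho\,3^{-n}+1)\le2\rho\,3^{-n}.
\]
By Parseval's identity, $\hat\mu(\xi)=\sum_r\mu(r)e_n(\xi r)$ satisfies
$\sum_\xi|\hat\mu(\xi)|^2\le2\rho$.

By hypothesis $\Phi(A,r)=\sum_{3\nmid\xi}\phi_\xi e_n(\xi r)$ with
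$\sum|\phi_\xi|^2\le1$. Also $A_n=u+A'$ and $F_n=F_k+3^k2^{-u}F'$, where $(A',F')$ is a
copy of $(A_{n-k},F_{n-k})$ independent of $a_1,\dots,a_k$. So the triple $(k,u,A)$
contributes
\[
\sum_{3\nmid\xi}\phi_\xi\,\hat\mu(\xi)\,\EE\big[1_{A'=A-u}\,e_{n-k}(\xi2^{-u}F')\big].
\]
As $n-k\ge n/10$, Proposition~\ref{pr33} and the Cauchy--Schwarz inequality bound this by
$O_{\beta'}(\rho^{1/2}n^{-\beta'})$ for every $\beta'$. Take $\beta'=2\beta+4$ and sum
over the triples. \bsq

\begin{theorem}\label{th41}
Let $1\le n\le N$ and $G:\ZZ\times\ZZ/3^N\ZZ\to[0,2]$. For $l\le N$, let $G_l(A,r)$ be the
mean of $G(A,\cdot)$ over the class of $r$ modulo $3^l$. Then for every $\beta>0$
\[
\EE[G(A_N,F_N)]=\EE[G_n(A_N,F_n)]+O_\beta(n^{-\beta}).
\]
\end{theorem}

\paragraph{Proof.} Since $F_N\equiv F_l\pmod{3^l}$, the difference of the two expectations
is
\[
\sum_{n<l\le N}\EE[(G_l-G_{l-1})(A_N,F_l)].
\]
In the $l$-th term, condition on $A_N-A_l$, which is independent of $(A_l,F_l)$.
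Lemma~\ref{le41} then bounds that term by $O_\beta(l^{-\beta-1})$. \bsq

\section{Descent, Uniformly in the Denominator}

Put $k_m=m+\lfloor\log_2d\rfloor$, so that $2^{k_m}\le d2^m$. Call an integer $m\ge1$
{\em admissible} if $k_m\le2^{m-1}$. If $m$ is admissible, so is $m+1$. The least
admissible integer $m_0$ satisfies $2^{m_0}\ll\log2d$.

\begin{theorem}\label{th51}
Let $m$ be admissible, and let $E$ be the set of $x\in L_d$ with $|T^{(k)}(x)|>2^m$ for all
$k\ge0$. Then for all $M\ge1$
\[
\#(E\cap L_d(M))\ll dM\,(d2^m)^{-1/20}.
\]
\end{theorem}

We first prove this with the loss of a power of $\log dM$, and then remove the loss using
Theorem~\ref{th41}. Call $y\in L_d(2^l)$ {\em $l$-slow} if there is no $k$ with
$1\le k\le k_l$ and $|T^{(k)}(y)|\le2^{l-1}$.

\begin{lemma}\label{le51}
For admissible $l$, the number of $l$-slow points is $O((d2^l)^{1-\gamma})$.
\end{lemma}

\paragraph{Proof.} Suppose that $y\in L_d(2^l)$ has $\lambda_{k_l}(y)\le\frac14$. Choose
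$k\in[1,k_l]$ with $\lambda_k(y)$ minimal. Then \eqref{301} gives $0\le R_k(y)\le k/2$, and
so
\begin{equation}\label{501}
|T^{(k)}(y)|\le2^{l-2}+k_l/2\le2^{l-1}.
\end{equation}
Thus every $l$-slow point has $\lambda_{k_l}>\frac14$. Now apply \eqref{302} and
Proposition~\ref{pr32}. \bsq

\begin{lemma}\label{le52}
For every integer $U\ge m$ we have $\#(E\cap L_d(2^U))\ll k_U^6\,d2^U(d2^m)^{-\gamma}$.
\end{lemma}

\paragraph{Proof.} Let $x\in E\cap L_d(2^U)$. For $m\le l\le U$, let $y_l$ be the first term
of its orbit in $L_d(2^l)$, if there is one. Thus $y_U=x$, and $y_m$ does not exist. If $y_l$
exists and is not $l$-slow, then $y_{l-1}$ exists and comes at most $k_l$ steps later. Hence
$y_l$ is $l$-slow for some $l\in(m,U]$. For the largest such $l$ we have $y_l=T^{(k)}(x)$ with
$k\le K:=k_U^2$.

Fix $l$, $y=y_l$, $k$ and $\lambda=\lambda_k(x)$. We claim that $O(K2^{U-l})$ points $x$ share
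these data. By Proposition~\ref{pr31}(3) any two of them differ by an integer, which proves the
claim if $K>2^l$. If $K\le2^l$, use the identity
\[
y=\lambda x\prod_{i<k}\Big(1+\frac{b_i(x)}{3T^{(i)}(x)}\Big).
\]
Here $|T^{(i)}(x)|>2^l$, so the product is $1+O(K2^{-l})$. Therefore
$x=y/\lambda+O(K2^{U-l})$, and the claim follows again.

There are $O(K^2)$ pairs $(k,\lambda)$. By Lemma~\ref{le51} the total number of $x$ is
\[
\ll\sum_{l>m}K^32^{U-l}(d2^l)^{1-\gamma}\ll K^3\,d2^U(d2^m)^{-\gamma},
\]
as required. \bsq

Fix a sign, and for real $v$ let $I(v)=\pm(2^v,2^{v+1}]$. Define
\[
g_j(v,r)=\frac{2\cdot3^j}{d2^v}\,\#\{y\in E\cap I(v):y\text{ odd},\ y\equiv r\bmod3^j\},
\qquad\alpha(v)=g_0(v,0).
\]
The odd elements of $L_d$ in a class modulo $3^j$ form a progression with spacing
$2\cdot3^j/d$. Hence $g_j(v,r)\le2$ whenever $2^v\ge2\cdot3^j$. For $i\le j$, the mean of
$g_j(v,\cdot)$ over the class of $r$ modulo $3^i$ is $g_i(v,r)$.

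\begin{lemma}\label{le53}
For $u\ge\max(4m,100)$ and every $\beta>0$,
\[
\alpha(u)\le\sup_{0\le v\le u-1}\alpha(v)+O_\beta(u^{-\beta}).
\]
\end{lemma}

\paragraph{Proof.} We first show that if $v\ge2m$ and $1\le N\le v/8$, then
\begin{equation}\label{502}
\alpha(v)=\EE\big[1_{A_N\le3N}\,g_N(v-W_N,F_N)\big]+O(e^{-cN}).
\end{equation}
Fix a tuple $(a_1,\dots,a_N)$ with $A_N\le3N$; there are at most $2^{3N}$ of them. Consider the
odd $x\in L_d$ whose orbit takes $a_N,a_{N-1},\dots,a_1$ steps, in that order, to go from each
odd term to the next. This prescribes $A_N+1$ parities, so these $x$ form one class modulo
$2^{A_N+1}$. The class has $d2^{v-1}2^{-A_N}+O(1)$ elements in $I(v)$. Consequently the odd
points of $I(v)$ lying in none of these classes contribute $O(\Prob[A_N>3N]+2^{3N-v})$ to
$\alpha(v)$.

On the class just described,
\[
T^{(A_N)}(x)=3^N2^{-A_N}x+F_N=2^{-W_N}x+F_N.
\]
The image of the class has spacing $2\cdot3^N/d$ and consists of odd $y\equiv F_N\pmod{3^N}$. So
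it is the set of all such $y\in L_d$. Next, $|T(z)|\ge|z|/2$ for $|z|\ge1$. For $x\in I(v)$, the
first $A_N$ iterates therefore exceed $2^{v-3N}\ge2^m$ in absolute value, and $x\in E$ if and only
if $T^{(A_N)}(x)\in E$.

The interval $I(v)$ is carried to $I(v-W_N)+F_N$. As $0\le F_N\le3^N$, dropping the shift $F_N$
changes the count by $O(d)$. The class thus contributes
\[
2^{-A_N}g_N(v-W_N,F_N)+O(2^{-v})
\]
to $\alpha(v)$. Summing over the tuples proves \eqref{502}.

Now put $n=\lfloor u/20\rfloor$ and use \eqref{502} with $v=u$ and $N=2n$. The function
\[
G(A,r)=1_{A\le6n}\,g_{2n}(u-A+2n\log_23,\,r)
\]
takes values in $[0,2]$. By Theorem~\ref{th41},
\[
\alpha(u)=\EE\big[1_{A_{2n}\le6n}\,g_n(u-W_{2n},F_n)\big]+O_\beta(u^{-\beta}).
\]
The variable $W'=W_{2n}-W_n$ is independent of $(A_n,F_n)$ and has mean
$(2-\log_23)n\approx0.415n$. The event that $A_n\le3n$ and $1\le W'\le n$ has probability
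$1-O(e^{-cn})$, and it implies $A_{2n}\le6n$. Restrict to this event, condition on $W'$, and use
\eqref{502} with $v=u-W'$ and $N=n$. This gives
\[
\alpha(u)=\EE\big[1_{1\le W'\le n}\,\alpha(u-W')\big]+O_\beta(u^{-\beta}),
\]
and the lemma follows. \bsq

\paragraph{Proof of Theorem~\ref{th51}.} Put $Q=d2^m$, $\kappa=(\gamma-\frac1{20})/6$ and
$U=\lceil Q^\kappa\rceil$. We may assume that $Q$ exceeds a large absolute constant. Then
$U\ge\max(4m,100)$ and $k_{U+1}\ll U$.

For $M\le2^m$ the set to be counted is empty. For $2^m<M\le2^{U+1}$ the theorem follows from
Lemma~\ref{le52}, on rounding $M$ up to a power of $2$. In particular $\alpha(v)\ll Q^{-1/20}$ for
$0\le v\le U$.

Apply Lemma~\ref{le53}, with $\beta=1+1/\kappa$, on the intervals $(j,j+1]$ for $j=U,U+1,\dots$ in
turn. The errors add up to $O(U^{-1/\kappa})=O(1/Q)$. Hence $\alpha(v)\ll Q^{-1/20}$ for all $v\ge0$
and for both signs. Summing over dyadic intervals, we find that for every $X>0$ the set $E$ has
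$O(dXQ^{-1/20})$ odd elements of absolute value at most $X$. Every element of $E$ has the form
$2^ax'$ with $x'\in E$ odd. Taking $X=M/2^a$ and summing over $a\ge0$ finishes the proof. \bsq

\section{Application to the Periodicity Conjecture}

The next lemma turns information about $\log_2d$ steps into information about all time.

\begin{lemma}\label{le61}
Let $S\subseteq L_d(2^{m_0})$ contain all the $m_0$-slow points, and put
\[
S^*=\{x\in L_d:dx\equiv g\,dy\bmod d\ \text{ for some }g\in H_d,\ y\in S\}.
\]

(1) If $x\notin S^*$, then the orbit of $x$ avoids $S$. If this orbit also meets $L_d(2^{m_0})$, it
is eventually periodic.

(2) For $M\ge1$, all but a proportion $O(h(d)\,\#S/d+d^{-1/20})$ of the $x\in L_d(M)$ lie outside
$S^*$ and have an orbit that meets $L_d(2^{m_0})$.
\end{lemma}

\paragraph{Proof.} If $T^{(k)}(x)=y\in S$, then $dx\equiv\lambda_k(x)^{-1}dy\pmod d$ by
Proposition~\ref{pr31}(3), so $x\in S^*$. For $x\notin S^*$, each term of the orbit in
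$L_d(2^{m_0})$ is therefore not $m_0$-slow, and is followed by a later term in $L_d(2^{m_0})$. An
orbit that meets this finite set once thus meets it infinitely often, and must repeat a value. This
proves (1).

The set $S^*$ is a union of at most $h(d)\,\#S$ cosets of $\ZZ$. Each coset contains at most $3M$
points of $L_d(M)$, which is a proportion at most $3/d$. Together with Theorem~\ref{th51} this proves
(2). \bsq

\paragraph{Proof of Theorem~\ref{th21}.} Let $S$ be the set of $m_0$-slow points. Since
$\gamma>1/20$, Lemma~\ref{le51} gives
\begin{equation}\label{601}
\#S\ll(d\log2d)^{1-\gamma}\ll d^{19/20}.
\end{equation}
Now apply Lemma~\ref{le61}. \bsq

\paragraph{Proof of Theorem~\ref{th22}.} Write $d_N=3^td'$ with $3\nmid d'$, so that $3^t\le N$. The
prime number theorem gives $\log d'\sim N$. The exponent $\Lambda$ of the group
$(\ZZ/d'\ZZ)^\times$ is the least common multiple of the numbers $p^{a-1}(p-1)$ with $p\ge5$ and
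$p^a\le N$. Clearly $h(d')\le\Lambda^2$.

We claim that $\log\Lambda=o(N)$. This logarithm is the sum of $\log q$ over the prime powers $q^i$
dividing $\Lambda$, all of which are at most $N$. The terms with $i\ge2$ contribute $O(\sqrt N)$. Fix
$J$ and let $N$ be large. The primes $q\le N/J$ contribute $O(N/J)$. A prime $q>N/J$ dividing
$\Lambda$ divides some $p-1$, so $jq+1$ is prime for some $j<J$. By Brun's sieve there are
$O_J(N/\log^2N)$ such $q$, and they contribute $O_J(N/\log N)$. As $J$ is arbitrary, the claim
follows.

Theorem~\ref{th21} now gives $\Delta(d')\le e^{-(1/20-o(1))N}$. The product of the primes
$5\le p\le N$ divides $d'$ and has logarithm asymptotic to $N$, so it satisfies the same bound.

To restore the factor $3^t$ we show that, for every odd $d$,
\begin{equation}\label{602}
\Delta(3d)\ll\Delta(d)\log3d.
\end{equation}
A divergent $x\in L_{3d}(M)$ has the form $2^ax'$, with $x'\in L_{3d}$ odd and $1\le2^a\le3dM$. The
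point $T(x')$ is divergent and lies in $L_d(2\max(1,M/2^a))$, and together with $a$ it determines $x$.
So the number of such $x$ is
\[
\ll d\,\Delta(d)\sum_{0\le a\le\log_2(3dM)}\max(1,M/2^a)\ll dM\,\Delta(d)\log3d,
\]
which proves \eqref{602}. Using \eqref{602} $t$ times costs a factor $N^{O(\log N)}=e^{o(N)}$. \bsq

\paragraph{Proof of Theorem~\ref{th23}.} Put $z=\log D/\log\log D$, $y=z^{1/\theta}$ and
$k=\lfloor\log D/\log y\rfloor$, so that $k=y^{\theta+o(1)}$. Let $\mathcal P$ be the set of primes
$5\le p\le y$ for which $p-1$ has no prime factor above $z$. Every product of $k$ distinct members of
$\mathcal P$ is at most $D$, and the number of these products is at least
\[
(\#\mathcal P/k)^k=D^{1-\theta-o(1)}.
\]
Keep the larger half of them. Each remaining product $d$ is at least $D^{1-\theta-o(1)}$. The exponent
of $(\ZZ/d\ZZ)^\times$ is at most $y^{\pi(z)}=e^{O_\theta(z)}=D^{o(1)}$. Hence $h(d)=d^{o(1)}$, and
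Theorem~\ref{th21} gives the bound on $\Delta(d)$.

Let $S$ be as in \eqref{601}. Of the $\varphi(d)=d^{1-o(1)}$ reduced fractions $n/d\in(0,1]$, at most
$d^{19/20+o(1)}$ lie in $S^*$. By Lemma~\ref{le61}(1) each of the others enters a cycle. By
Proposition~\ref{pr31}(3) this cycle is primitive, and a single cycle attracts at most $h(d)$ of these
fractions. This proves (1).

For each of our $d$, at least $\varphi(d)\lfloor D/d\rfloor=D^{1-o(1)}$ integers $1\le n\le D$ are prime
to $d$. The fraction $n/d$ is divergent for at most $3D\Delta(d)\le D^{1-(1-\theta)/20+o(1)}$ of them.
Summing over $d$ proves (2). \bsq

\section{Leading Digits for All Time}

The measure $\nu$ has no atoms. Indeed, conditioning on $\omega_1$ in \eqref{201} gives
\[
\nu(\{t\})=\tfrac12\nu(\{2t\})+\tfrac12\nu(\{(2t-1)/3\}).
\]
The atoms of greatest mass would form a finite nonempty set closed under both $t\mapsto2t$ and
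$t\mapsto(2t-1)/3$, and there is no such set.

Call a finite list of points {\em $\ell$-normal} if the empirical distribution of their parity words of
length $\ell$ is at total variation distance at most $1/\ell$ from the uniform distribution.

\begin{lemma}\label{le71}
For each $\epsilon>0$ there is $\ell$ such that every $\ell$-normal cycle $\Omega$ of $T$ satisfies
\eqref{202}.
\end{lemma}

\paragraph{Proof.} We let $\ell\to\infty$; all estimates are uniform in $\Omega$. Call $z\in\Omega$
{\em good} if $\lambda_\ell(z)\le2^{-\ell/10}$ and $R_\ell(z)\le\ell^2$, and {\em bad} otherwise. For
fair bits, $\ell^{-1}\log_2\lambda_\ell$ tends in probability to $\log_2(\sqrt3/2)<-\frac15$, and
$\EE[R_\ell]=\ell/4$. By normality, a proportion $o(1)$ of $\Omega$ is bad.

Put $V(z)=\log_2\max(|z|,2^{\ell/40})$. We always have $V(T^{(\ell)}(z))\le V(z)+\ell$. For good $z$ we
have $|T^{(\ell)}(z)|\le2^{-\ell/10}|z|+\ell^2$, so for large $\ell$
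\[
V(T^{(\ell)}(z))\le\max(\ell/40,\ V(z)-\ell/20).
\]
Thus $V$ does not increase at a good point, and it drops by at least $\ell/40$ at a good point with
$|z|>2^{\ell/20}$. Since $T^{(\ell)}$ permutes $\Omega$, the changes in $V$ add up to zero. The good
points with $|z|>2^{\ell/20}$ are therefore at most $40$ times as numerous as the bad points.

It follows that $|T^{(\ell)}(z)-R_\ell(z)|\le2^{-\ell/20}$ for all but a proportion $o(1)$ of
$z\in\Omega$. For fair bits, reversing their order shows that $R_\ell$ has the law of the $\ell$-th
partial sum of \eqref{201}. By normality, the uniform measure on $\Omega$ therefore tends weakly to
$\nu$. As $\nu$ has no atoms, the distribution functions converge uniformly. \bsq

\paragraph{Proof of Theorem~\ref{th24}.} Take $\ell$ from Lemma~\ref{le71}. In this proof constants may
depend on $\epsilon$, and we may assume that $d$ is large. Put $k=k_{m_0}-\ell$. Call
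$y\in L_d(2^{m_0})$ {\em regular} if $\lambda_k(y)\le2^{-k/10}$ and, for every $j\in[k/10,k]$, the list
$y,T(y),\dots,T^{(j-1)}(y)$ is $\ell$-normal.

Regularity depends only on the first $k_{m_0}$ parities. For fair bits it fails with probability
$O(e^{-ck})$, by Hoeffding's inequality. (To count occurrences of a word, split their starting positions
into classes modulo $\ell$; within a class the occurrences are independent.) By \eqref{302}, the set $S$
of points of $L_d(2^{m_0})$ that are not regular has size $O(d^{1-\eta})$, for some
$\eta\in(0,\frac1{20}]$ depending on $\epsilon$.

Let $y$ be regular, and choose $j\in[1,k]$ with $\lambda_j(y)$ minimal. Then
$2^{-j}\le\lambda_j(y)\le2^{-k/10}\le\frac14$. Hence $j\ge k/10$, and $|T^{(j)}(y)|\le2^{m_0-1}$ as in
\eqref{501}. So $y$ is not $m_0$-slow, and its orbit runs through an $\ell$-normal list and then lands in
$L_d(2^{m_0})$.

By Lemma~\ref{le61}, all but a proportion $O(h(d)d^{-\eta})$ of the $x\in L_d(M)$ have an eventually
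periodic orbit that meets $L_d(2^{m_0})$ and avoids $S$. From its first term in $L_d(2^{m_0})$ onward,
such an orbit is a concatenation of $\ell$-normal lists. The distribution of parity words on its cycle is
a limit of weighted averages of the distributions on these lists. The cycle is therefore $\ell$-normal,
and Lemma~\ref{le71} applies. \bsq

\begin{thebibliography}{99}

\bibitem{BH98} R. C. Baker and G. Harman, Shifted primes without large prime factors,
Acta Arith. {\bf 83} (1998), 331--361.

\bibitem{BM98} E. G. Belaga and M. Mignotte, Embedding the $3x+1$ conjecture in a $3x+d$ context,
Experiment. Math. {\bf 7} (1998), 145--151.

\bibitem{Er56} P. Erd\H{o}s, On pseudoprimes and Carmichael numbers,
Publ. Math. Debrecen {\bf 4} (1956), 201--206.

\bibitem{Ev77} C. J. Everett, Iteration of the number-theoretic function $f(2n)=n$, $f(2n+1)=3n+2$,
Adv. Math. {\bf 25} (1977), 42--45.

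\bibitem{GGM} F. Gon\c{c}alves, R. Greenfeld and J. Madrid, Generalized Collatz maps with almost
bounded orbits, arXiv:2111.06170.

\bibitem{In24} M. Inselmann, An approximation of the Collatz map and a lower bound for its average
total stopping time, arXiv:2402.03276.

\bibitem{La85} J. C. Lagarias, The $3x+1$ problem and its generalizations,
Amer. Math. Monthly {\bf 92} (1985), 3--23.

\bibitem{La90} J. C. Lagarias, The set of rational cycles for the $3x+1$ problem,
Acta Arith. {\bf 56} (1990), 33--53.

\bibitem{LS06} J. C. Lagarias and K. Soundararajan, Benford's law for the $3x+1$ function,
J. London Math. Soc. (2) {\bf 74} (2006), 289--303.

\bibitem{Op26} OpenAI, Weighted dilation graphs, smooth shifted primes and totient fibers,
preprint, September 2026, {\tt github.com/openai/math}.

\bibitem{PT26} A. Petojevi\'c and S. Tamura, Coalescence of orbits, natural density of invariant sets
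and primes for Collatz-type maps, arXiv:2611.39424.

\bibitem{Ta22} T. Tao, Almost all orbits of the Collatz map attain almost bounded values,
Forum Math. Pi {\bf 10} (2022), e12.

\bibitem{Te76} R. Terras, A stopping time problem on the positive integers,
Acta Arith. {\bf 30} (1976), 241--252.

\end{thebibliography}
\end{document}
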